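\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\dom}{dom}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\sub}{\subseteq}
\newcommand{\0}{\emptyset}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\Qq}{{\mathbb Q}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\la}{\langle}
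\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}

\title[Fields interpretable in expansions of o-minimal structures]{Fields interpretable in $T$-convex valued fields and other expansions of o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CM$ be an expansion of an o-minimal field $K$ by externally definable sets, for instance by convex valuation rings. We prove that every infinite field interpretable in $\CM$ is definably isomorphic to the residue field of a unique definable convex subring of $K$, or to its algebraic closure. A version of this holds over every o-minimal structure.

In particular, we classify the fields interpretable in $T$-convex valued fields without assuming power boundedness. There are four of them when $T$ is power bounded and infinitely many otherwise. For the real exponential field we list them explicitly.
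\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine the infinite fields interpretable in an o-minimal field with a convex valuation, with no restriction on the growth of definable functions. Let $T$ be a complete o-minimal theory expanding that of real closed fields, and let $\la K;O\ra$ be a model of $T_{conv}$. This means that $K\models T$ and that $O$ is a proper convex subring closed under all continuous $\0$-definable functions $K\to K$, see \cite{DL}. Let $k$ be the residue field. Hasson and Peterzil \cite{HP} showed that for power bounded $T$ the infinite interpretable fields are, up to definable isomorphism, $K$, $K(\sqrt{-1})$, $k$ and $k(\sqrt{-1})$. An early version of \cite{HP} claimed this for every $T$, and the claim was withdrawn. We show that the list must be lengthened whenever $T$ is not power bounded, and that the longer list is complete in a much wider setting.

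If $V$ is a convex subring of a real closed field $K$ (possibly $V=K$), we write $\m_V$ for its maximal ideal and $k_V$ for its residue field, which is real closed. Externally definable sets are recalled in Section \ref{s:ext}; every convex set is one. We prove:

\begin{introtheorem}\label{main}
Let $\CM$ be an expansion of an o-minimal structure $\CR$ by externally definable sets, and let $\CF$ be an infinite field interpretable in $\CM$. Then there are a real closed field $K$, definable in $\CR$ on an interval, and a convex subring $V\sub K$, definable in $\CM$, such that $\CF$ is definably isomorphic to $k_V$ or to $k_V(\sqrt{-1})$.

If $\CR$ expands an ordered field then $K$ can be taken to be that field. Once $K$ is given, $V$ is unique.
\end{introtheorem}

The theorem applies to all models of $T_{conv}$ and to o-minimal fields with any number of convex valuations, $T$-convex or not. It also applies to the Shelah expansion, where every convex subring is definable. Our second result describes the rings $V$ that occur in $T_{conv}$. When $K$ is exponential and $H$ is a convex additive subgroup containing $1$, let $e(H)$ be the convex hull of $\pm\exp(H)$. It is a convex subring.

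\begin{introtheorem}\label{rings}
Let $\la K;O\ra\models T_{conv}$.
\begin{enumerate}
\item If $T$ is power bounded then $O$ and $K$ are the only definable convex subrings.
\item If $T$ is not power bounded then the rings $e(aO)$, $a\geq 1$, form an infinite definable family. Hence $\la K;O\ra$ interprets infinitely many real closed fields, no two of them definably isomorphic.
\item Let $T$ be the theory of a reduct of $\Rr_{an,\exp}$ which includes the exponential field. Then the proper definable convex subrings are exactly those obtained from $O$ by finitely many steps $V\mapsto e(aV)$ and $V\mapsto e(a\m_V)$, where $a>0$ and the group $aV$, respectively $a\m_V$, contains $1$.
\end{enumerate}
\end{introtheorem}

Thus the conclusion of \cite{HP} holds if and only if $T$ is power bounded.

Fields definable in o-minimal fields were classified by Otero, Peterzil and Pillay \cite{OPP}, and fields interpretable in algebraically closed valued fields by Hrushovski and Rideau-Kikuchi \cite{HRK}. The theorem of \cite{HP} was published as part of the work of Halevi, Hasson and Peterzil \cite{HHP}, which also treats $V$-minimal and certain $P$-minimal fields, and which keeps the assumption of power boundedness. Recently Acosta, Halevi, Hasson, Johnson and Peterzil \cite{AHHJP} proved that in any expansion of an ordered field $K$ with a weakly o-minimal theory, an infinite definable field whose elements are tuples of points or of nonvaluational cuts is definably isomorphic to $K$ or $K(\sqrt{-1})$. That result does not cover quotients by valuational equivalence relations, which are our main concern.

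The proof goes as follows. As in \cite{HP}, we find inside $\CF$ a quotient $I$ of a convex set by a convex equivalence relation, and then a copy of a box in $I^n$ with $n$ maximal. At this point \cite{HP} and \cite{HHP} use power boundedness to identify $I$ locally with one of four sorts. We never identify $I$. Instead, we use honest definitions to lift functions on $I^n$ to o-minimal functions, and we differentiate the lifts. The use of derivatives to linearize a field goes back to \cite{OPP}, and the comparison of curves through their slopes to \cite{PS}. Here a derivative depends on the choice of lift, but only up to a convex set of \emph{negligible} vectors, and the addition of $\CF$ forces this set to be a group. Differentiating the lines $x\mapsto\lambda x$ then embeds $(\CF,+)$, over a countable model, in a quotient of $K^n$. A second use of honest definitions gives a definable additive map $[0,1]\to\CF$, and weak o-minimality makes this map a place.

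Division rings are handled as in \cite{HP}.

\begin{cor}
With $\CM$ as in Theorem \ref{main}, every infinite interpretable division ring is definably isomorphic to $k_V$, to $k_V(\sqrt{-1})$ or to the quaternions over $k_V$, for some $K$ and $V$ as in that theorem.
\end{cor}
\begin{proof}
The ring has finite dp-rank, so it has finite dimension over its center by \cite[Theorem 2.9]{HePa}. Apply Theorem \ref{main} to the center, and then Frobenius' theorem.
\end{proof}

\begin{remark*}
\begin{enumerate}
\item Theorem \ref{main} does not extend to all weakly o-minimal expansions of fields. Let $K=\Rr_{alg}((t^{\Rr}))$, and enrich its value group $\Rr$ by multiplication. The resulting theory is weakly o-minimal by \cite[Theorem 2]{HHPuf}, and the structure interprets the field $\Rr$. But $K$ has only two convex subrings. Their residue fields are $\Rr_{alg}$ and $K$, and neither is isomorphic to $\Rr$.
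\item Theorem \ref{main} holds for every $T$, but we obtain an explicit list of the rings $V$ only in cases (1) and (3) of Theorem \ref{rings}.
\end{enumerate}
\end{remark*}

\section{Externally definable sets}\label{s:ext}

All o-minimal structures are densely ordered. Let $\CR$ be an o-minimal $\CL$-structure with universe $M$. A set $X\sub M^n$ is \emph{externally definable} if it is the trace on $M^n$ of a set definable, with parameters, in an elementary extension of $\CR$. An $\CL$-formula $\psi(x,z)$ \emph{exhausts} $X$ if for every finite $A\sub X$ there is a tuple $d$ in $M$ with $A\sub\psi(M,d)\sub X$.

\begin{fact}\label{honest}
A set is externally definable if and only if some $\CL$-formula exhausts it.
\end{fact}

The ``if'' direction is compactness. The converse is the theorem of Chernikov and Simon on honest definitions \cite{CS}; see also \cite[Section 3.1]{Simon}. It follows that projections of externally definable sets are externally definable, as was first shown in \cite{BP}.

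Let $\CM$ be an expansion of $\CR$ by externally definable sets. By the above, every subset of $M^n$ definable in $\CM$ is exhausted by an $\CL$-formula. For a $\0$-definable set this is a scheme of first order sentences. So every structure elementarily equivalent to $\CM$ is again an expansion of an o-minimal structure by externally definable sets. Moreover, if $\psi$ exhausts a subset of $M$, then any bound on the number of convex components of the instances of $\psi$ applies to that subset. Hence the number of convex components is bounded in every definable family of subsets of $M$. That is, $\CM$ has a weakly o-minimal theory.

We fix an infinite field $\CF$ interpretable in $\CM$. \emph{Definable} means definable with parameters in $\CM^{eq}$, and \emph{$\CL$-definable} means definable with parameters in $\CR$.

The field $\CF$ involves only finitely many of the new predicates, and these are externally definable in a reduct of $\CR$ to a countable language (which retains the field operations, if they are given). The existence statement in Theorem \ref{main} passes from a reduct to $\CM$. It also descends from an elementary extension, since it asserts that certain parameters exist. So \textbf{in proving it we assume that the language is countable and that $\CM$ is $\aleph_1$-saturated}.

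The next lemma is well known.

\begin{lemma}\label{rank}
There is $r$ such that no product of $r$ infinite definable sets injects definably into $\CF$. Consequently:
\begin{enumerate}
\item $\CF$ has finite degree over every infinite definable subfield.
\item In a definable family of subsets of $\CF$, the finite sets have bounded size.
\end{enumerate}
\end{lemma}
\begin{proof}
Weakly o-minimal theories are dp-minimal \cite{DGL} and dp-rank is sub-additive \cite{KOU}, so $\CF$ has finite dp-rank. A product of $r$ infinite sets has dp-rank at least $r$. This gives the first statement and (1).

A definable $X\sub\CF$ is therefore finite if and only if the map $x\mapsto\sum c_ix_i$ is injective on $X^r$ for some $c\in\CF^r$. So finiteness is definable in families, and (2) follows by saturation.
\end{proof}

\section{Definable quotients of the line}

We begin with a version of the reduction to dimension one in \cite[Section 4]{HP}. As in \cite{HHP}, symmetric functions take the place of Skolem functions.

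\begin{lemma}\label{curve}
There are a definable convex set $J\sub M$ and a definable map $\gamma:J\to\CF$ whose fibers are convex and form a dense linear order without endpoints.
\end{lemma}
\begin{proof}
Take $m$ minimal such that some definable partial function $f:M^m\to\CF$ has infinite image. Suppose that $m>1$. For $a\in M^{m-1}$ the image $S_a$ of $f(a,-)$ is finite, of bounded size, and there are infinitely many distinct sets $S_a$. Hence some coefficient of the polynomial $\prod_{\sigma\in S_a}(X-\sigma)$ takes infinitely many values as a function of $a$. This contradicts minimality, so $m=1$.

Restrict $f$ to the set of points lying in the first convex component of their fiber, and then to a convex component of this set on which $f$ has infinite image. The fibers are now convex. So the image is an infinite linear order whose definable subsets are finite unions of convex sets. If infinitely many of its elements had an immediate successor, then some infinite convex set would consist of such elements. There would then be arbitrarily large finite intervals, contradicting Lemma \ref{rank}(2). So some infinite closed interval contains no such element. Let $J$ be the preimage of the corresponding open interval.
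\end{proof}

We fix $J$ and $\gamma$. Write $a\sim b$ if $\gamma(a)=\gamma(b)$, and extend $\sim$ coordinatewise to $J^m$. A \emph{class} is a $\sim$-class, and $I=J/{\sim}$. The classes may be singletons. We are free to replace $J$ by the union of the classes lying strictly between two inequivalent points.

\subsection{Thick sets}

An interval $(a,b)$ with $a<b$ in $J$ is \emph{long} if $a\not\sim b$. A \emph{box} in $J^m$ is a product of long intervals, and a set is \emph{thick} if it contains a box. A \emph{grid} is a product of countably infinite subsets of $J$, each consisting of pairwise inequivalent points. Every box contains a grid. The following plays the role of the domination lemma in \cite[Section 2]{HP}.

\begin{lemma}\label{grid}
If definable sets $X_1,\dots,X_l\sub J^m$ cover a grid, then one of them is thick. In particular, if they cover a box, then one of them contains a sub-box.
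\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $r$ bound the number of convex components of the fibers $X_i(a)=\{b:(a,b)\in X_i\}$, $a\in J^{m-1}$. Choose $b_0<\dots<b_{lr}$ in the last factor of the grid. For every $a$ in the product of the other factors, two of the $b_j$ lie in one convex component of one $X_i(a)$. So this product is covered by the finitely many definable sets $\{a:(b_j,b_{j+1})\sub X_i(a)\}$. By induction one of these is thick, and then so is the corresponding $X_i$.

For the last statement, intersect the $X_i$ with the box.
\end{proof}

It follows that a definable $X\sub J^m$ is thick if and only if its image in $I^m$ has nonempty interior. Indeed, in the latter case there is a box all of whose sub-boxes meet $X$, and we apply the lemma to $X$ and its complement.

The structure induced on $I$ has a weakly o-minimal theory. In such theories topological dimension is invariant under definable bijections \cite[Theorem 4.7]{MMS}. Hence:

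\begin{fact}\label{dim}
A definable injection between subsets of $I^m$ takes definable sets with nonempty interior to sets with nonempty interior.
\end{fact}

Say that a map $f$ from a subset of $J^m$ to $J^m$ is \emph{injective on classes} if $a\sim b\Leftrightarrow f(a)\sim f(b)$ on its domain. By Fact \ref{dim}, a definable map of this kind takes thick definable sets to thick sets.

\subsection{Generic points}

Let $M_0$ be a countable elementary substructure of $\CM$ over which $\CF$, $J$ and $\gamma$ are defined. We identify a box with the tuple of its endpoints. An \emph{$M_0$-box} is a box with endpoints in $M_0$.

\begin{definition}
A family of boxes in $J^m$ is \emph{dense} if every box contains a member of the family. A point $p\in J^m$ is \emph{generic} if for every $M_0$-definable dense family $\CD$, the point $p$ lies in some $M_0$-box belonging to $\CD$.
\end{definition}

This is stronger than genericity in the sense of dimension. We say that something holds \emph{near $p$} if it holds on some $M_0$-box containing $p$.

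\begin{lemma}\label{generic}
\begin{enumerate}
\item Every $M_0$-box contains a generic point.
\item If $p$ is generic and $X\ni p$ is $M_0$-definable, then $X$ contains the closure of an $M_0$-box around $p$. Moreover, every $M_0$-box around $p$ contains the class of $p$.
\item Subtuples and permutations of a generic tuple are generic.
\item Suppose that an $M_0$-definable injection $\phi$ between subsets of $I^m$ takes the class of a generic point $p$ to the class of $q$. Then $q$ is generic. In particular, points equivalent to $p$ are generic.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) There are countably many $M_0$-definable dense families. Since $M_0\prec\CM$, we can choose a decreasing sequence of $M_0$-boxes, starting with the given one, which has a member in each family. Now use saturation.

(2) By Lemma \ref{grid}, the boxes whose closure lies in $X$ or in its complement form a dense family. This gives the first claim. It follows that no coordinate of $p$ is equivalent to a point of $M_0$, which gives the second.

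(3) If $\CD$ is dense, then so is the family of all $W\times W'$ with $W\in\CD$.

(4) Let $\CD$ be dense and $M_0$-definable. Let $\CD'$ consist of the boxes $W$ such that either no class meeting $W$ lies in $\dom\phi$, or there is $W'\in\CD$ such that $\phi$ maps every class meeting $W$ to a class contained in $W'$. We check that $\CD'$ is dense. Given a box, by Lemma \ref{grid} we may assume that all classes contained in it lie in $\dom\phi$. By Fact \ref{dim}, the union of their images contains some $W'\in\CD$. By Fact \ref{dim} for $\phi^{-1}$, the union of the preimages of the classes contained in $W'$ contains a box, and this box is in $\CD'$.

Hence $p$ lies in an $M_0$-box of $\CD'$, necessarily of the second kind. The corresponding $W'$ can be taken to be an $M_0$-box, and it contains $q$.
\end{proof}

By (2), an $M_0$-definable property which holds at a generic point holds near it. We use this constantly.

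\subsection{Lifting to the o-minimal structure}

We regard the elements of $I^l$ as subsets of $J^l$.

\begin{lemma}\label{lift}
Let $(\phi_c)_{c\in Z}$ be an $M_0$-definable family of partial functions from $J^m$ to $I^l$. There is an $\CL(M_0)$-definable family $(f_d)$ of partial functions with the following property. If $c\in Z(M_0)$ and $p\in\dom\phi_c$ is generic, then for some $d$ in $M_0$ we have $f_d(a)\in\phi_c(a)$ for all $a$ near $p$.
\end{lemma}
\begin{proof}
We may assume that $Z$ consists of tuples from $M$. Let $\psi(a,y,c;z)$ exhaust the set $X=\{(a,y,c):y\in\phi_c(a)\}$. For $d=(c,e)$, let $f_d(a)$ be the coordinatewise infimum of $\{y:\psi(a,y,c;e)\}$, whenever this set is nonempty and bounded. Since $I$ is dense and has no endpoints, a class in $J$ contains the infimum of each of its nonempty $\CL$-definable subsets. So if $\psi(M;e)\sub X$, then $f_d(a)\in\phi_c(a)$ whenever $f_d(a)$ is defined.

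Fix $c\in Z(M_0)$ and a box $W\sub\dom\phi_c$. Choose a grid in $W$, and some $y_a\in\phi_c(a)$ for each point $a$ of the grid. By saturation there is $e$ such that $\psi(M;e)$ is contained in $X$ and contains all the $(a,y_a,c)$. Then $f_{(c,e)}$ is defined on the grid, and hence on a sub-box of $W$. So the boxes which miss $\dom\phi_c$, together with those on which some $f_d$ lifts $\phi_c$, form a dense $M_0$-definable family. The lemma follows.
\end{proof}

\section{Charts in $\CF$}

A \emph{chart of dimension $n$} is a definable injection into $\CF$ of a product of $n$ nonempty open intervals of $I$. The map $\gamma$ gives a chart of dimension $1$, and the dimensions of charts are bounded by Lemma \ref{rank}.

\emph{We fix a chart $\chi$ of maximal dimension $n$, and choose $M_0$ so that $\chi$ is defined over it.} We regard $\chi$ as a function on the union $B\sub J^n$ of the classes in its domain.

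The idea that maximality makes $\chi(B)$ stable under small translations comes from \cite[Section 6]{HP}. We need it in the following form.

\begin{lemma}\label{translate}
Let $U\sub J^m$ be a product of $M_0$-definable convex unions of classes, and let $g:U\to\CF$ be $M_0$-definable and constant on classes. If $(a,z)\in U\times B$ is generic, then there is $c\in\CF(M_0)$ with
\[\chi(z)+g(a)-c\in\chi(B).\]
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write the points of $U=U_1\times U'$ as $(s,b)$, with $s\in U_1\sub J$. For $\sigma\in\CF$ and $b\in U'$, let
\[S(\sigma,b)=\{s\in U_1:\sigma+g(s,b)\in\chi(B)\}.\]
This is a union of classes, with boundedly many convex components. If $(s,b,t)\in U\times B$ and $\sigma=\chi(t)-g(s,b)$, then $s\in S(\sigma,b)$. Call $(s,b,t)$ \emph{bad} if the class of $s$ is the last class in its convex component of $S(\sigma,b)$.

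The set of bad points is not thick. Otherwise there would be a box of bad points on which $s$ always lies in the $j$-th component, for one fixed $j$. Fix a value of $b$ from this box. Then $\sigma=\chi(t)-g(s,b)$ determines the class of $s$, and hence also that of $t$. This gives a chart of dimension $n+1$, a contradiction.

So every box in $U\times B$ contains a box $W_1\times W'$, with $W_1\sub U_1$, which has no bad points. Fix $s_0\in W_1$ and a grid in $W'$. For each $(b,t)$ in the grid, the set $S(\chi(t)-g(s_0,b),b)$ contains a long interval with left endpoint $s_0$. By saturation, these sets contain a common long interval $(s_0,s_1)\sub W_1$. By Lemma \ref{grid}, the same interval works for all $(b,t)$ in a sub-box $W''$ of $W'$. Thus
\begin{equation}\label{step}
\chi(t)+g(s,b)-g(s_0,b)\in\chi(B)
\end{equation}
on $(s_0,s_1)\times W''$. We have shown that the boxes on which \eqref{step} holds for some $s_0$, together with those missing $U\times B$, form a dense family.

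Write $a=(a_1,a')$. By genericity there are $s_0\in M_0$ and $z'\in B$ with
\[\chi(z')=\chi(z)+g(a_1,a')-g(s_0,a').\]
This equation defines an injection taking the class of $(a,z)$ to that of $(a,z')$. So $(a,z')$ is generic, and hence so is $(a',z')$. Now apply the induction hypothesis to $g(s_0,-)$ and $(a',z')$.
\end{proof}

\section{The ambient field}

If $\CR$ expands an ordered field, we let $K$ be that field, and this section can be skipped. In general we have to find $K$.

By a \emph{group-interval} we mean a closed interval of $M$ with an $\CL$-definable partial addition $\oplus$ making it isomorphic to an interval $[-a,a]$ in a divisible ordered abelian group. We use the following two theorems.

\begin{fact}\label{trich}
\begin{enumerate}
\item \cite[Theorem 2]{EPR} Suppose that an $\CL$-definable function on a product of two open intervals is continuous and strictly monotone in each variable. Then one of the two intervals is a finite union of points and of open intervals all of whose closed subintervals can be made into group-intervals.
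\item \cite[Theorem 1.2]{PS} Let $G$ be a group-interval. Either the structure which $\CR$ induces on $G$ is a reduct of that of an interval in an ordered vector space over an ordered division ring, with addition $\oplus$, or some subinterval of $G$ carries an $\CL$-definable real closed field with the given order.
\end{enumerate}
\end{fact}

Call a function \emph{regular} if it is continuous and, in each variable, is either constant, strictly increasing or strictly decreasing. Given finitely many $\CL$-definable functions, there is a cell decomposition such that they are regular on the open cells of their domains \cite[Chapter 3, (2.19)]{vdDbook}. The use of differences in the next proof is familiar from the theory of semi-bounded structures \cite{Pet}.

\begin{proposition}\label{field}
We can choose $J$ and $\gamma$ so that $J$ is contained in an $\CL$-definable real closed field $K$, whose universe is an interval and whose order is that of $M$.
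\end{proposition}
\begin{proof}
Whichever $J$ we start with, Lemmas \ref{translate} and \ref{lift} give a box $W\sub J^2\times B$, an element $c\in\CF$ and an $\CL$-definable $f:W\to B$ such that
\begin{equation}\label{mult}
\chi(f(s,u,t))=\chi(t)+\gamma(s)\gamma(u)-c .
\end{equation}
By Lemma \ref{grid} we may assume that $\gamma(u)\neq0$ on $W$ and that each coordinate $f_i$ is regular. Since $\chi\circ f$ depends on $s$, some $f_i$ does. For fixed $s$ and $u$, the map $t\mapsto f(s,u,t)$ is injective on classes and so has thick image. Hence this $f_i$ also depends on some $t_j$. Freeze the other variables and apply Fact \ref{trich}(1). We find that some long interval is contained in a group-interval $G$. Shrinking $J$, we may assume that it lies in one half of $G$, so that differences of points of $J$ are defined. We choose $\chi$, $M_0$, $W$ and $f$ anew for this $J$.

\medskip
\noindent\textbf{Claim.} There is no sub-box of $W$ on which all the differences $f(s,u,t)\ominus f(s,u',t')$ are independent of $s$.

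\smallskip
Indeed, the map $(s,u,t)\mapsto(s,u,f(s,u,t))$ is injective on classes, so it takes a sub-box to a thick set. Hence the sub-box contains points $(s,u,t)$ and $(s,u',t')$, with $u\not\sim u'$, at which $f$ takes the same value. If this equality persisted as $s$ varies, then by \eqref{mult} the function $\gamma(s)(\gamma(u)-\gamma(u'))$ would be constant on a long interval. This is impossible, and the claim follows.
\medskip

In the first case of Fact \ref{trich}(2), $f$ is piecewise affine by quantifier elimination for ordered vector spaces. It is then affine on a sub-box, contradicting the claim. So $G$ contains a real closed field $K$. It remains to map a long interval injectively into $K$.

For small $\delta>0$, let $\Delta(s,u,t,\delta)=f(s\oplus\delta,u,t)\ominus f(s,u,t)$. By cell decomposition, over each of finitely many open cells which cover $W$ up to a set with empty interior, the $\Delta_i$ are regular on a band $0<\delta<\epsilon(s,u,t)$, with $\epsilon$ continuous. One of these cells contains the closure of a box $W'$, and there $\epsilon$ has a positive minimum $\epsilon_0$. So each $\Delta_i$ is regular on $W'\times(0,\epsilon_0)$.

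If no $\Delta_i$ depends on $(u,t)$, then on $W'$ the differences in the claim are locally constant in $s$, and hence constant in $s$. So some $\Delta_i$ is strictly monotone in one of the variables $u,t_1,\dots,t_n$. Let this variable range over the closure of a long interval inside the corresponding side of $W'$, and freeze the other variables except $\delta$. For each $\delta$ we get a continuous strictly monotone map on this interval. Since $f$ is continuous, the image shrinks to $0$ as $\delta\to0$. So for small $\delta$ a translate of the image lies in $K$. Now shrink $J$, and transport $J$ and $\gamma$ along the resulting map.
\end{proof}

\emph{From now on $J\sub K$, the chart $\chi$ is maximal for this $J$, and $M_0$ contains the parameters of $K$, $J$, $\gamma$ and $\chi$.}

\section{Derivatives of functions on $I^m$}

The $\CL(M_0)$-definable subsets of the powers of $K$ form an o-minimal expansion of the field $K$. So we have derivatives and definable choice. Suppose that an $\CL(M_0)$-definable function into $K$ is defined at a generic point $p$. By Lemma \ref{generic}(2), it is $C^2$ near $p$, and each of its partial derivatives has constant sign near $p$.

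\subsection{Admissible maps}

An $\CL(M_0)$-definable map $\phi$ with values in $J^m$ is \emph{admissible} at a generic point $p\in J^m$ if it is defined and injective on classes near $p$.

\begin{lemma}\label{inverse}
If $\phi$ is admissible at $p$, then $\phi(p)$ is generic and $\phi$ has a local inverse which is admissible at $\phi(p)$. In particular the Jacobian matrix $D\phi(p)$ is invertible.
\end{lemma}
\begin{proof}
The point $\phi(p)$ is generic by Lemma \ref{generic}(4). Let $W\ni p$ be an $M_0$-box on which $\phi$ is injective on classes. Choose an $\CL(M_0)$-definable $\psi:\phi(W)\to W$ with $\phi\circ\psi=\mathrm{id}$. The set $\phi(W)$ contains an $M_0$-box around $\phi(p)$, so $\psi$ is admissible at $\phi(p)$. The point $p'=\psi(\phi(p))$ is equivalent to $p$, hence generic, and it is fixed by $\psi\circ\phi$. So $\psi\circ\phi$ is the identity on an $M_0$-box around $p'$. This box contains $p$.
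\end{proof}

It follows that compositions of admissible maps are admissible.

Let $(x,z)\in J\times J^m$ be generic. We call $f(s,t)$ an \emph{admissible family} at $(x,z)$ if $(s,t)\mapsto(s,f(s,t))$ is admissible at $(x,z)$. Put $w=f(x,z)$. The inverse map has the form $(s,y)\mapsto(s,h(s,y))$, where $h$ is an admissible family at $(x,w)$. We call $h$ the \emph{inverse family}. By the chain rule,
\begin{equation}\label{velocity}
\partial_sf(x,z)=v_h(x,w),\qquad\text{where } v_h:=-(\partial_yh)^{-1}\,\partial_sh .
\end{equation}

\subsection{Negligible vectors}

Let $(x,w)\in J^2$ be generic. An $\CL(M_0)$-definable function $h$ is \emph{horizontal} at $(x,w)$ if $h(s,y)\sim y$ near $(x,w)$. Such an $h$ is an admissible family, and its inverse family is horizontal too. We have $\partial_yh>0$ near $(x,w)$, since $\partial_yh$ has constant sign there and $h(s,-)$ cannot be nonincreasing on a long interval.

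\begin{definition}
For generic $(x,w)\in J^2$, let $\n(x,w)$ be the convex hull in $K$ of the numbers $v_h(x,w)$, as $h$ ranges over the functions horizontal at $(x,w)$. For generic $(x,w)\in J\times J^m$, let $\n(x,w)=\prod_i\n(x,w_i)\sub K^m$. Its elements are the \emph{negligible} vectors at $(x,w)$.
\end{definition}

Taking $h(s,y)=y$, we see that $0$ is negligible. The next proposition says that the derivative of a lift detects whether a curve in $I^m$ is constant.

\begin{proposition}\label{key}
Let $f$ be an admissible family at a generic point $(x,z)\in J\times J^m$, and let $w=f(x,z)$. Then $\partial_sf(x,z)\in\n(x,w)$ if and only if the class of $f(s,t)$ is independent of $s$ near $(x,z)$.
\end{proposition}
\begin{proof}
Suppose that $\partial_sf(x,z)$ is negligible, and fix $i$. There are $h^-$ and $h^+$, horizontal at $(x,w_i)$, such that
\[v_{h^-}(s,f_i(s,t))\leq\partial_sf_i(s,t)\leq v_{h^+}(s,f_i(s,t))\]
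holds at $(x,z)$. It therefore holds on an $M_0$-box around $(x,z)$. We may assume that, for $(s,t)$ in this box, $(s,f_i(s,t))$ lies in a box on which the $h^\pm$ are $C^1$ and satisfy $\partial_yh^\pm>0$ and $h^\pm(s,y)\sim y$. We have
\[\frac{d}{ds}\,h^\pm(s,f_i(s,t))=\partial_yh^\pm\cdot(\partial_sf_i-v_{h^\pm}).\]
So $h^-(s,f_i(s,t))$ is nondecreasing in $s$ and $h^+(s,f_i(s,t))$ is nonincreasing in $s$. Both are equivalent to $f_i(s,t)$. Hence the class of $f_i(s,t)$ is independent of $s$.

Conversely, suppose that the class of $f(s,t)$ is independent of $s$ on an $M_0$-box around $(x,z)$. Choose $s_0\in M_0$ in the first side of this box. Then $\phi=f(s_0,-)$ is admissible at $z$. Replace $f$ by $f(s,\phi^{-1}(t))$ and $z$ by $\phi(z)$. This changes neither $w$ nor $\partial_sf(x,z)$, so we may assume that $f(s,t)\sim t$ near $(x,z)$.

Fix $i$. Write $b$ for the tuple of the coordinates of $t$ other than $t_i$, and $z'$ for the corresponding subtuple of $z$. The map $(s,t_i,b)\mapsto(s,f_i(s,t),b)$ is admissible. Its inverse has the form $(s,y,b)\mapsto(s,h(s,y,b),b)$, with $h(s,y,b)\sim y$ near the generic point $(x,w_i,z')$. Let $v(s,y,b)=-\partial_sh/\partial_yh$. By the chain rule, $\partial_sf_i(x,z)=v(x,w_i,z')$.

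Take an $M_0$-box $W\times W'$, with $(x,w_i)\in W$ and $z'\in W'$, on whose closure $h(s,y,b)\sim y$, the function $v$ is $C^1$, and all partial derivatives of $v$ have constant sign. Then there are two corners $b^-,b^+$ of $W'$ such that
\[v(x,w_i,b^-)\leq v(x,w_i,z')\leq v(x,w_i,b^+).\]
These corners lie in $M_0$, so the functions $h(-,-,b^\pm)$ are horizontal at $(x,w_i)$. Thus $\partial_sf_i(x,z)\in\n(x,w_i)$.
\end{proof}

\begin{cor}\label{push}
If $(x,a)\in J\times J^m$ is generic and $\phi$ is admissible at $a$, then
\[D\phi(a)\,\n(x,a)=\n(x,\phi(a)).\]
\end{cor}
\begin{proof}
The map $(s,t)\mapsto(s,\phi(t))$ is admissible, so $(x,\phi(a))$ is generic. By Lemma \ref{inverse} it suffices to prove the inclusion from left to right. The right side is convex. Each element of $\n(x,a)$ is a convex combination, with coefficients in $K$, of vectors $u=(v_{h_1}(x,a_1),\dots,v_{h_m}(x,a_m))$ with all $h_i$ horizontal. So it suffices to treat such a $u$.

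Let $g_i$ be the inverse family of $h_i$, let $z_i=h_i(x,a_i)$, and put
\[f(s,t)=\phi(g_1(s,t_1),\dots,g_m(s,t_m)).\]
Then $z\sim a$, so $(x,z)$ is generic, and $f(s,t)\sim\phi(t)$ near $(x,z)$. We have $f(x,z)=\phi(a)$, and $\partial_sf(x,z)=D\phi(a)u$ by \eqref{velocity}. Now apply Proposition \ref{key}.
\end{proof}

\section{Fields interpretable in $\CM$}

\subsection{The velocity of a line}

Fix a generic point $(x,w_1,w_2,w_3)\in J\times B^3$. By Lemmas \ref{translate} and \ref{lift}, there are $c_0\in\CF(M_0)$ and an $\CL(M_0)$-definable map $\beta$ into $B$ such that
\[\chi(\beta(t_1,t_2,t_3))=\chi(t_1)+\chi(t_2)-\chi(t_3)-c_0\]
near $(w_1,w_2,w_3)$. The maps taking $(t_1,t_2,t_3)$ to $(\beta,t_2,t_3)$ and to $(t_1,\beta,t_3)$ are admissible. In particular, if $w_0=\beta(w_1,w_2,w_3)$ then $(x,w_0)$ is generic. Let $A_j$ be the $n\times n$ matrix $\partial_{t_j}\beta(w_1,w_2,w_3)$, and let $\n_j=\n(x,w_j)$.

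\begin{lemma}\label{group}
The set $\n_0$ is a subgroup of $(K^n,+)$.
\end{lemma}
\begin{proof}
By Corollary \ref{push}, the linear map
\[(u_1,u_2,u_3)\mapsto(A_1u_1+A_2u_2+A_3u_3,\,u_2,\,u_3)\]
takes $\n_1\times\n_2\times\n_3$ onto $\n_0\times\n_2\times\n_3$. With $u_3=0$ we get $A_1\n_1+A_2u_2=\n_0$ for every $u_2\in\n_2$. In particular $A_1\n_1=\n_0$, and symmetrically $A_2\n_2=\n_0$. Hence $\n_0+u=\n_0$ for every $u\in\n_0$. Since $0\in\n_0$, it is a group.
\end{proof}

Let $\lambda\in\CF(M_0)$ and $j\in\{1,2,3\}$. A \emph{$\lambda$-integral at $w_j$} is an $\CL(M_0)$-definable map $h$ into $B$ such that, for some $c\in\CF(M_0)$,
\begin{equation}\label{integral}
\chi(h(s,y))=\chi(y)-\lambda\gamma(s)+c
\end{equation}
at $(x,w_j)$, and hence near $(x,w_j)$. Such maps exist by Lemmas \ref{translate} and \ref{lift}, and they are admissible families. We write $v(h)=v_h(x,w_j)$. The map $h(s,y)=y$ is a $0$-integral with $v(h)=0$.

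\begin{lemma}\label{sum}
For $j=1,2,3$, let $h_j$ be a $\lambda_j$-integral at $w_j$. Then
\[A_1v(h_1)+A_2v(h_2)+A_3v(h_3)\in\n_0\quad\Longleftrightarrow\quad\lambda_1+\lambda_2=\lambda_3 .\]
\end{lemma}
\begin{proof}
Let $\ell_j$ be the inverse family of $h_j$, and let $z_j=h_j(x,w_j)$. The point $(x,z)=(x,z_1,z_2,z_3)$ is the image of $(x,w_1,w_2,w_3)$ under an admissible map, so it is generic. Put
\[p(s,t)=\beta(\ell_1(s,t_1),\ell_2(s,t_2),\ell_3(s,t_3)),\qquad f(s,t)=(p(s,t),t_2,t_3).\]
By \eqref{integral}, near $(x,z)$ we have
\[\chi(p(s,t))=\chi(t_1)+\chi(t_2)-\chi(t_3)+(\lambda_1+\lambda_2-\lambda_3)\gamma(s)+\text{constant}.\]
So $f$ is an admissible family, and the class of $f(s,t)$ is independent of $s$ near $(x,z)$ exactly when $\lambda_1+\lambda_2=\lambda_3$. Also $f(x,z)=(w_0,z_2,z_3)$, and by \eqref{velocity},
\[\partial_sf(x,z)=(A_1v(h_1)+A_2v(h_2)+A_3v(h_3),\,0,\,0).\]
The lemma now follows from Proposition \ref{key}.
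\end{proof}

\begin{proposition}\label{embed}
For $\lambda\in\CF(M_0)$, let $D(\lambda)=A_1v(h)+\n_0$, where $h$ is any $\lambda$-integral at $w_1$. Then $D$ is a well-defined injective homomorphism from $(\CF(M_0),+)$ to $K^n/\n_0$.
\end{proposition}
\begin{proof}
Let $h_1,h_2,h_3$ be any $\lambda$-integrals at $w_1,w_2,w_3$. Apply Lemma \ref{sum} to the triples $(\lambda,0,\lambda)$ and $(0,\lambda,\lambda)$, using the trivial $0$-integral. We get
\[A_1v(h_1)\equiv-A_3v(h_3)\equiv A_2v(h_2)\pmod{\n_0}.\]
So $D(\lambda)$ is well defined and equals each of these three cosets. Lemma \ref{sum} now says that $D(\lambda_1)+D(\lambda_2)=D(\lambda_3)$ if and only if $\lambda_1+\lambda_2=\lambda_3$.
\end{proof}

\subsection{A definable additive map}

A map $\theta$ from $[0,1]\sub K$ to $\CF$ is \emph{additive} if $\theta(s+t)=\theta(s)+\theta(t)$ whenever $s,t,s+t\in[0,1]$.

\begin{proposition}\label{theta}
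There is a definable additive map $\theta:[0,1]\to\CF$ with $\theta(1)=1$.
\end{proposition}
\begin{proof}
Choose $u\in K^n$ with $D(1)=u+\n_0$, and let
\[\Theta=\{(t,\lambda)\in K(M_0)\times\CF(M_0):\ tu+\n_0=D(\lambda)\}.\]
By Proposition \ref{embed}, $\Theta$ is an additive subgroup which contains $(1,1)$ and is the graph of a partial function.

We represent elements of $\CF$ by tuples, and claim that $\Theta$ is externally definable in the $\CL$-reduct of $M_0$. Apply Lemma \ref{lift} to the family of equations \eqref{integral}, with parameters $(\lambda,c)$. We obtain a single $\CL(M_0)$-definable family $(h_d)$ which contains, for every $\lambda\in\CF(M_0)$, a $\lambda$-integral at $w_1$ with $d$ in $M_0$. So $\Theta$ is a projection of the set of tuples $(t,\lambda,c,d)$ from $M_0$ such that
\[\chi(h_d(x,w_1))=\chi(w_1)-\lambda\gamma(x)+c\qquad\text{and}\qquad A_1v_{h_d}(x,w_1)-tu\in\n_0 .\]
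The first condition is definable in $\CM$. The second says that an $\CL$-definable function of $(t,d)$ takes its value in a product of convex sets. Both are thus externally definable in $\CR$, and so their traces on $M_0$ are externally definable in the $\CL$-reduct of $M_0$. The claim follows by taking the projection.

By Fact \ref{honest}, some $\CL$-formula $\psi$ exhausts $\Theta$ in $M_0$. Let $r$ bound the number of convex components of the projections to the $t$-coordinate of the instances of $\psi$. Choose an instance which is contained in $\Theta$ and contains representatives of $(0,0),(1,1),\dots,(r,r)$. Its projection contains $[j,j+1]$ for some integer $j$. So this instance defines, in $M_0$, a function $\theta_0:[j,j+1]\to\CF$ whose graph lies in $\Theta$.

The graph of $\theta(t)=\theta_0(j+t)-j$ also lies in $\Theta$. Therefore, in $M_0$, the map $\theta$ is additive and $\theta(1)=1$. The same holds in $\CM$, since $M_0\prec\CM$.
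\end{proof}

Since $N\theta(1/N)=1$ for every positive integer $N$, the field $\CF$ has characteristic $0$. Apart from this, the next lemma uses only weak o-minimality.

\begin{lemma}\label{rigid}
Two definable additive maps $[0,1]\to\CF$ which agree at $1$ are equal.
\end{lemma}
\begin{proof}
Their difference $\eta$ vanishes at every rational number in $[0,1]$. Its zero set has finitely many convex components, so it contains an interval $[j/N,(j+1)/N]$. By additivity $\eta$ vanishes on $[0,1/N]$. Hence $\eta(t)=N\eta(t/N)=0$ for all $t\in[0,1]$.
\end{proof}

\subsection{The residue field}

We can now finish the proof.

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be the given field if $\CR$ expands one, and otherwise the field provided by Proposition \ref{field}. Let $\theta$ be as in Proposition \ref{theta}. For fixed $t\in[0,1]$, the additive maps $s\mapsto\theta(st)$ and $s\mapsto\theta(s)\theta(t)$ agree at $1$. So $\theta$ is multiplicative, by Lemma \ref{rigid}. Extend $\theta$ to an odd function on $[-1,1]$. It remains multiplicative, and it is additive whenever the sum lies in $[-1,1]$.

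The set $S=\{b\in(0,1]:\theta(b)\neq0\}$ is closed under multiplication and contains $1/2$. Hence
\[V=\{a\in K:|ab|\leq1\text{ for some }b\in S\}\]
is a definable convex subring of $K$. For $a\in V$, and $b\in S$ with $|ab|\leq1$, put
\[\rho(a)=\theta(ab)/\theta(b).\]
This does not depend on $b$, since $\theta(ab)\theta(b')=\theta(abb')=\theta(ab')\theta(b)$. The map $\rho$ is multiplicative. It is also additive, since for $a,a'\in V$ we can choose one $b\in S$ with $|ab|,|a'b|\leq1/2$. If $\rho(a)\neq0$, then $|ab|\in S$ and $|a^{-1}|\,|ab|=b\leq1$, so $a$ is a unit of $V$. Thus $\rho$ is a definable ring homomorphism with kernel $\m_V$.

So $\CF$ has a definable subfield which is definably isomorphic to the real closed field $k_V$. By Lemma \ref{rank}(1), $\CF$ is a finite extension of this subfield. Hence $\CF$ is definably isomorphic to $k_V$ or to $k_V(\sqrt{-1})$.

For uniqueness, which needs no saturation, suppose that $V$ and $V'$ are definable convex subrings of $K$ and that both $k_V$ and $k_{V'}$ embed definably in $\CF$. The two residue maps give definable additive maps $[0,1]\to\CF$ which send $1$ to $1$. They are equal by Lemma \ref{rigid}. So $\m_V=\m_{V'}$, and therefore $V=V'$.
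\end{proof}

\section{Convex subrings definable in $T_{conv}$}

Let $\la K;O\ra\models T_{conv}$, and let $\CL$ be the language of $T$. Recall from \cite{DL} that $T_{conv}$ is complete and eliminates quantifiers relative to $T$.

\begin{proof}[Proof of Theorem \ref{rings}(1) and (2)]
(1) The residue field is o-minimal with its induced structure, and for power bounded $T$ so is the value group \cite[Theorems A and B]{vdD}. Every convex subring $V$ is comparable with $O$. If $V\subsetneq O$, then $V$ gives a nonzero proper convex subgroup of $k$. If $O\subsetneq V\subsetneq K$, then $V^\times$ gives a nonzero proper convex subgroup of the value group. In neither case can $V$ be definable.

(2) By Miller's dichotomy \cite{Miller}, $\exp$ is definable. The group of positive units of $e(H)$ is $\exp(H)$, so the map $H\mapsto e(H)$ is injective. If $a>O$, then the groups $a^iO$, $i\in\mathbb N$, are distinct. The last assertion follows from the uniqueness in Theorem \ref{main}.
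\end{proof}

We turn to (3). The rings listed there are definable and proper, and we must show that there are no others. By the completeness of $T_{conv}$, the structure $\la K;O\ra$ has an elementary extension which is a reduct of a model of $Th(\Rr_{an,\exp})_{conv}$. Moreover, it is a first order statement that a given definable ring arises from $O$ by a given sequence of steps, for some values of the parameters $a$. \emph{So from now on we assume that $T=Th(\Rr_{an,\exp})$.}

A cut of $K$ is \emph{irrational} if both sides are nonempty, the lower side has no maximum and the upper side has no minimum. For a convex subgroup $H$, let $H^+$ be the cut at the upper edge of $H$. Note that $H$ is the group of translations which preserve a cut of the form $a\pm H^+$.

Let $c$ realize $O^+$, and let $K\la c\ra$ be the model of $T$ generated by $K$ and $c$. By quantifier elimination, every definable subset of $K$ is the trace of an $\CL$-definable subset of $K\la c\ra$. So the irrational definable cuts are exactly the cuts of the elements of $K\la c\ra\setminus K$. Equivalently, they are the images of $O^+$ under $\CL$-definable functions which are continuous and strictly monotone around $O^+$.

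The following lemma, and the cofinality argument behind it, are essentially due to Freni \cite{Freni2}.

\begin{lemma}\label{ball}
Every irrational definable cut has the form $a\pm H^+$, with $a\in K$ and $H$ a convex subgroup.
\end{lemma}
\begin{proof}
For each definable family of cuts this is a first order statement. So we may assume that $K$ is an $\aleph_1$-saturated model of $T$ and that $O$ is the convex hull of $\Rr$. Then $O$ has countable cofinality, while the set of elements above $O$ has uncountable coinitiality. Let $(C,C')$ be an irrational definable cut. It is an image of $O^+$. So after a change of sign, $C$ has a countable cofinal sequence $(a_i)$, and $C'$ has uncountable coinitiality.

If $\{h:a_i+|h|\in C\}$ is closed under doubling for some $i$, we are done. Otherwise, for each $i$ there is $a_i'\in C$ with $b_i:=2a_i'-a_i\in C'$. Choose $b\in C'$ below all the $b_i$. For $b'\in C'$ we have $2b'-b>2a_i'-b_i=a_i$ for all $i$, so $2b'-b\in C'$. Thus $H=\{h:b-|h|\in C'\}$ is closed under doubling, and the cut is $b-H^+$.
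\end{proof}

Let $w$ be the natural valuation of $K\la c\ra$, whose ring consists of the finite elements. By a \emph{submodel} we mean a substructure of $K\la c\ra$ which is a model of $Th(\Rr_{an})$. A submodel contains the exponentials of its finite elements and the logarithms of its positive $w$-units. We use two facts from \cite[Sections 3 and 4]{DMM}:
\begin{enumerate}
\item[(a)] A submodel closed under $\exp$ and $\log$ is an elementary substructure.
\item[(b)] If a submodel $E'$ is generated by one element over a submodel $E$, then $w(E'^\times)/w(E^\times)$ has $\Qq$-dimension at most $1$.
\end{enumerate}

Put $c_0=c$ and $c_{j+1}=\log c_j$. Each $c_j$ realizes $O^+$. Let $E_0$ be the submodel generated by $K$ and the $c_j$, and let $E_{l+1}$ be the submodel generated by $E_l$ and $\exp(E_l)$. The next argument follows \cite[Section 4]{DMM}.

\begin{lemma}\label{tower}
Let $z\in E_l$ be positive. Then $\log z\in E_l$, and $\log z$ differs by a finite element from some $u$, where $u\in K+\sum_j\Qq c_j$ if $l=0$ and $u\in E_{l-1}$ if $l>0$. Moreover, $K\la c\ra=\bigcup_lE_l$.
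\end{lemma}
\begin{proof}
A nontrivial product of rational powers of the $c_j$, or its inverse, realizes $O^+$. So its value is not in $w(K^\times)$, and the $w(c_j)$ are $\Qq$-independent over $w(K^\times)$. By (b), every positive $z\in E_0$ is the product of a positive element of $K$, of rational powers of finitely many $c_j$, and of a positive unit of $E_0$. This gives the case $l=0$.

Assume the statement for $l$. Let $E$ be maximal among the submodels between $E_l$ and $E_{l+1}$ in which every positive element has the same value as some $\exp u\in E$ with $u\in E_l$. It exists by Zorn's lemma, since $E_l$ is such a submodel. Suppose that $u\in E_l$ and $\exp u\notin E$. Then $w(\exp u)\notin w(E^\times)$. For otherwise $u-u'$ would be finite for some $u'\in E_l$ with $\exp u'\in E$, and then $\exp u=\exp(u')\exp(u-u')\in E$. By (b), the submodel generated by $E$ and $\exp u$ has value group $w(E^\times)+\Qq\,w(\exp u)$. This contradicts the maximality of $E$. So $E=E_{l+1}$, and the statement for $l+1$ follows.

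The last assertion follows from (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rings}(3)]
Let $\CV$ be the collection of rings obtained from $O$ by the given steps. Let $\CH$ consist of the groups $aV$ and $a\m_V$, with $a>0$ and $V\in\CV$. We show by induction on $l$ that the cut of every $y\in E_l\setminus K$ has the form $a\pm H^+$ with $H\in\CH$. A related description of types by nested exponentials appears in \cite{Freni1}.

By Lemma \ref{ball}, the cut of $y$ is $a\pm H^+$ for some nonzero proper convex subgroup $H$. Then $z=|y-a|\in E_l$ realizes $H^+$, and so do $Nz$ and $z/N$ for all positive integers $N$. Hence adding a finite element to $\log z$ does not change its cut. So the element $u$ provided by Lemma \ref{tower} has the same cut as $\log z$, and $u\notin K$.

This cut has the form $b\pm H_1^+$ with $H_1\in\CH$. For $l>0$ this is the induction hypothesis. For $l=0$ it holds with $H_1=O$, because in a nonzero sum $\sum q_jc_j$ the first nonzero term dominates the rest. The cut is invariant under adding $1$, so $1\in H_1$ and $V=e(H_1)\in\CV$. Exponentiating, we find that $H=\exp(b)V$ or $H=\exp(b)\m_V$, according to the sign. Thus $H\in\CH$.

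Finally, let $V$ be a proper definable convex subring. Then $V=e(H)$, where $H$ is the group of logarithms of the positive units of $V$. The cut $H^+$ is irrational and definable, and $H$ is the group of translations preserving it. By what we have just proved, $H\in\CH$, and so $V\in\CV$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHHJP}
Juan Pablo Acosta, Yatir Halevi, Assaf Hasson, Will Johnson, and Ya'acov Peterzil.
\newblock On differentiability in weakly o-minimal expansions of fields.
\newblock arXiv:2610.03628, 2026.

\bibitem{BP}
Yerzhan Baisalov and Bruno Poizat.
\newblock Paires de structures o-minimales.
\newblock {\em J. Symbolic Logic}, 63(2):570--578, 1998.

\bibitem{CS}
Artem Chernikov and Pierre Simon.
\newblock Externally definable sets and dependent pairs.
\newblock {\em Israel J. Math.}, 194(1):409--425, 2013.

\bibitem{DGL}
Alfred Dolich, John Goodrick, and David Lippel.
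\newblock Dp-minimality: basic facts and examples.
\newblock {\em Notre Dame J. Form. Log.}, 52(3):267--288, 2011.

\bibitem{vdD}
Lou van den Dries.
\newblock $T$-convexity and tame extensions. II.
\newblock {\em J. Symbolic Logic}, 62(1):14--34, 1997.

\bibitem{vdDbook}
Lou van den Dries.
\newblock {\em Tame topology and o-minimal structures}.
\newblock Cambridge University Press, 1998.

\bibitem{DL}
Lou van den Dries and Adam H. Lewenberg.
\newblock $T$-convexity and tame extensions.
\newblock {\em J. Symbolic Logic}, 60(1):74--102, 1995.

\bibitem{DMM}
Lou van den Dries, Angus Macintyre, and David Marker.
\newblock The elementary theory of restricted analytic fields with exponentiation.
\newblock {\em Ann. of Math. (2)}, 140(1):183--205, 1994.

\bibitem{EPR}
Pantelis Eleftheriou, Ya'acov Peterzil, and Janak Ramakrishnan.
\newblock Interpretable groups are definable.
\newblock {\em J. Math. Log.}, 14(1):1450002, 2014. arXiv:1110.6581.

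\bibitem{Freni1}
Pietro Freni.
\newblock $T$-convexity, weakly immediate types, and $T$-$\lambda$-spherical completions of o-minimal structures.
\newblock arXiv:2404.07646, 2024.

\bibitem{Freni2}
Pietro Freni.
\newblock $T$-convexly valued o-minimal fields are definably spherically complete.
\newblock arXiv:2411.16706, 2024.

\bibitem{HHP}
Yatir Halevi, Assaf Hasson, and Ya'acov Peterzil.
\newblock Interpretable fields in various valued fields.
\newblock {\em Adv. Math.}, 404:108408, 2022.

\bibitem{HHPuf}
Yatir Halevi, Assaf Hasson, and Ya'acov Peterzil.
\newblock A note on uniform finiteness in weakly o-minimal expansions of groups.
\newblock arXiv:2606.12982, 2026.

\bibitem{HP}
Assaf Hasson and Ya'acov Peterzil.
\newblock Fields interpretable in real closed valued fields and some expansions.
\newblock arXiv:2102.00814, 2021.

\bibitem{HePa}
Nadja Hempel and Daniel Palac\'{\i}n.
\newblock Division rings with ranks.
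\newblock {\em Proc. Amer. Math. Soc.}, 146(2):803--817, 2018.

\bibitem{HRK}
Ehud Hrushovski and Silvain Rideau-Kikuchi.
\newblock Valued fields, metastable groups.
\newblock {\em Selecta Math. (N.S.)}, 25(3):Paper No. 47, 2019.

\bibitem{KOU}
Itay Kaplan, Alf Onshuus, and Alexander Usvyatsov.
\newblock Additivity of the dp-rank.
\newblock {\em Trans. Amer. Math. Soc.}, 365(11):5783--5804, 2013.

\bibitem{MMS}
Dugald Macpherson, David Marker, and Charles Steinhorn.
\newblock Weakly o-minimal structures and real closed fields.
\newblock {\em Trans. Amer. Math. Soc.}, 352(12):5435--5483, 2000.

\bibitem{Miller}
Chris Miller.
\newblock A growth dichotomy for o-minimal expansions of ordered fields.
\newblock In {\em Logic: from foundations to applications}, pages 385--399. Oxford University Press, 1996.

\bibitem{OPP}
Margarita Otero, Ya'acov Peterzil, and Anand Pillay.
\newblock On groups and rings definable in o-minimal expansions of real closed fields.
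\newblock {\em Bull. London Math. Soc.}, 28(1):7--14, 1996.

\bibitem{Pet}
Ya'acov Peterzil.
\newblock Returning to semi-bounded sets.
\newblock {\em J. Symbolic Logic}, 74(2):597--617, 2009.

\bibitem{PS}
Ya'acov Peterzil and Sergei Starchenko.
\newblock A trichotomy theorem for o-minimal structures.
\newblock {\em Proc. London Math. Soc. (3)}, 77(3):481--523, 1998.

\bibitem{Simon}
Pierre Simon.
\newblock {\em A guide to NIP theories}, volume 44 of {\em Lecture Notes in Logic}.
\newblock Cambridge University Press, 2015.

\end{thebibliography}
\end{document}
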